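\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ark}{\operatorname{ark}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Asymptotic tensor ranks of all orders are well-ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For tensors of a fixed order, asymptotic rank at most $r$ is a
Zariski-closed condition, and the asymptotic ranks form a well-ordered
set. We remove the restriction on the order. In each characteristic, the
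asymptotic ranks of all tensors of all orders form a well-ordered set.
Asymptotic rank at most $r$ is defined by equations of bounded degree
and is detected on contractions of bounded order, with bounds
independent of the order and format of the tensor. For each fixed $r$,
it can be decided in deterministic polynomial time for rational tensors
of arbitrary order, even if they are given as tensor trains. We also
identify the closure of the set of asymptotic ranks with the set of
finite asymptotic ranks of tensors of infinite order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Asymptotic rank measures the amortised cost of a tensor. It determines
the exponent of matrix multiplication \cite{BCS,Strassen}, and it
governs the rate at which a multipartite quantum state can be produced
from GHZ states \cite{VC}. It has also been studied for tensors with
many factors, such as those attached to graphs \cite{Brand,CVZ}. In the
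last two settings the number of factors is part of the input. This paper
establishes finiteness properties of asymptotic rank that hold uniformly
in that number.

Let $V_1,\ldots,V_p$ be finite-dimensional vector spaces over a field
$K$. An element $T$ of $V_1\otimes\cdots\otimes V_p$ is a tensor of
\emph{order} $p$, and the list of dimensions of the $V_i$ is its
\emph{format}. Its rank $\rk T$ is the least number of tensors
$v_1\otimes\cdots\otimes v_p$ with sum $T$. The Kronecker power
$T^{\boxtimes m}$ is $T^{\otimes m}$, regarded as a tensor of order $p$
in $V_1^{\otimes m}\otimes\cdots\otimes V_p^{\otimes m}$. The
\emph{asymptotic rank} of $T$ is
\[
\ark T:=\lim_{m\to\infty}(\rk T^{\boxtimes m})^{1/m}
=\inf_{m\geq 1}(\rk T^{\boxtimes m})^{1/m}.
\]

Several recent papers constrain the values of this parameter. Blatter,
Draisma and Rupniewski showed that it takes countably many values over
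$\CC$ \cite{BDRcount}. They also showed that, over a finite field and
for a fixed order, the values of any parameter that is monotone under
restriction are well-ordered \cite{BDRfinite}. Bri\"et, Christandl,
Leigh, Shpilka and Zuiddam proved discreteness for tensors of order three
with coefficients in a fixed finite set \cite{BCLSZ}. The work closest
to ours is that of Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam
\cite{CHNVZ}. They proved that the condition $\ark T\leq r$ is
Zariski-closed in each format, over any field. For each \emph{fixed}
order they deduced that this condition is decidable over computable
fields and that the asymptotic ranks are well-ordered. Over $\CC$ they
also showed that these values form a closed subset of $\RR$.

Those results do not determine what happens when the order varies. They
provide a separate, non-explicit list of equations for every order, and
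hence no algorithm for tensors of arbitrary order. Nor do they exclude a
strictly decreasing sequence of asymptotic ranks along which the order
grows. For a closely related parameter, such a sequence exists.

\begin{ex}
The \emph{asymptotic subrank} of $T$ is the growth rate of the largest
$s$ for which linear maps on the factors send $T^{\boxtimes m}$ to
$\sum_{i=1}^s e_i\otimes\cdots\otimes e_i$. Consider the tensor
\[
W_p=e_2\otimes e_1\otimes\cdots\otimes e_1+\cdots+
e_1\otimes\cdots\otimes e_1\otimes e_2
\]
of order $p\geq 2$. Its asymptotic subrank is $p/(p-1)^{1-1/p}$
\cite{CGZ,VC}, which decreases strictly to $1$. So over a finite field
the asymptotic subranks are well-ordered in every fixed order, by
\cite{BDRfinite}, but not in all orders together.
\end{ex}

Our first theorem says that this cannot happen for asymptotic rank. Fix
a characteristic, and let $\cR\subseteq\RR$ be the set of asymptotic
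ranks of all tensors, of all orders and formats, over all fields of that
characteristic.

\begin{thm}[Main Theorem I]
The set $\cR$ is well-ordered. In particular, for each real number $r$
there is an $\epsilon>0$ such that no tensor of any order has asymptotic
rank in the interval $(r,r+\epsilon)$.
\end{thm}

Main Theorem II gives bounded-degree equations for the condition
$\ark T\leq r$, and Main Theorem III describes the closure of $\cR$.
Table~\ref{tab:compare} compares these results with their fixed-order
counterparts.

\begin{table}[ht]
\begin{tabular}{l|l|l}
 & fixed order \cite{CHNVZ} & all orders\\
\hline
set of values & well-ordered & well-ordered\\
equations for $\ark\leq r$ & degree may depend on $p$
 & degree independent of $p$\\
deciding $\ark\leq r$ & an algorithm for each $p,r$
 & an algorithm for each $r$\\
limits of values over $\CC$ & attained & attained in infinite order
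\end{tabular}
\medskip
\caption{Finiteness properties of asymptotic rank.}
\label{tab:compare}
\end{table}

To state the algorithmic result, recall that a \emph{tensor train}, or
matrix product state, presents a tensor by its entries
\[
T(a_1,\ldots,a_p)=M_{1,a_1}M_{2,a_2}\cdots M_{p,a_p},
\]
where $M_{i,a}$ is a $w_{i-1}\times w_i$-matrix and $w_0=w_p=1$. Every
tensor has such a presentation, and it may be exponentially shorter than
the list of entries.

\begin{cor}\label{cor:algorithm}
For every real number $r\geq0$ there is a deterministic polynomial-time
algorithm that takes a tensor train over $\QQ$, of any order and format,
and decides whether its asymptotic rank is at most $r$.
\end{cor}

\begin{re}
Our bounds are not effective. As in \cite{CHNVZ}, the algorithm contains
a finite list of polynomials that depends on $r$ and that we do not know
how to compute from $r$. We also do not answer the question, raised in
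\cite{CHNVZ} for fixed order, whether asymptotic ranks can accumulate
\emph{from below}.
\end{re}

The proofs rest on two earlier theorems: the closedness theorem of
\cite{CHNVZ} and a Noetherianity theorem of Draisma and Kuttler
\cite{DK}. Section~\ref{sec:contraction} recalls the former and states
Main Theorem II. Section~\ref{sec:infinite} extends asymptotic rank to
tensors of infinite order and states Main Theorem III.
Section~\ref{sec:families} recalls the latter theorem and derives a
chain condition for families of tensors. The main theorems and
Corollary~\ref{cor:algorithm} are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:discrete} shows that discreteness of $\cR$ is
equivalent to a uniformity property of our bounds.

\section{Asymptotic rank and contraction}\label{sec:contraction}

Write $[p]=\{1,\ldots,p\}$ and $V_I=\bigotimes_{i\in I}V_i$ for
$I\subseteq[p]$. We allow $p=0$. A tensor of order zero is a scalar, and
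its rank and asymptotic rank are $1$ unless the scalar is zero.

A \emph{restriction} of $T\in V_{[p]}$ is a tensor
$(\phi_1\otimes\cdots\otimes\phi_p)T$, where $\phi_i$ is a linear map
defined on $V_i$. A \emph{contraction of $T$ to $I$} is a tensor in
$V_I$ obtained by applying a linear function $\xi_j\in V_j^*$ to each
factor $j\notin I$. Thus $T$ is its own contraction to $[p]$. For a
partition $[p]=I\sqcup J$, with empty parts allowed, the corresponding
\emph{flattening} is $T$ regarded as a linear map $V_I^*\to V_J$.

\begin{lm}\label{lm:basic}
Asymptotic rank has the following properties.
\begin{enumerate}
\item It does not increase under restriction or contraction.
\item It is unchanged by permuting the factors, and by replacing $T$
with $T\otimes e$ for a non-zero vector $e$ in a new factor.
\item It is at least the rank of every flattening.
\item It is unchanged by extension of the ground field.
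\end{enumerate}
\end{lm}

\begin{proof}
The first two statements hold for rank, and each of the operations in
them induces an operation of the same kind on $T^{\boxtimes m}$. The
third holds for rank as well, and the rank of a flattening is
multiplicative under Kronecker products.

Extending the field cannot increase asymptotic rank. Conversely, suppose
that $T^{\boxtimes m}$ has rank $s$ over some extension of $K$. By the
Nullstellensatz, it has rank at most $s$ over a finite extension $E$ of
$K$. Choose a $K$-linear map $\lambda:E\to K$ with $\lambda(1)=1$.
Applying $\lambda$ entrywise to a rank-one tensor over $E$ gives a
tensor of rank at most $[E:K]^p$ over $K$, as one sees by expanding each
of its $p$ vectors in a basis of $E$. Hence
$\rk_K T^{\boxtimes mj}\leq[E:K]^p s^j$ for all $j$, and therefore
$\ark_K T\leq s^{1/m}$.
\end{proof}

From now on $K$ is algebraically closed. The first external result that
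we need is the following. For $p\leq2$ it is the corresponding statement
about matrix rank.

\begin{thm}[{\cite[Theorem 1.2]{CHNVZ}}]\label{thm:closed}
For every $r\in\RR$ and all finite-dimensional spaces $V_1,\ldots,V_p$,
the set $\{T\in V_{[p]}\mid\ark T\leq r\}$ is Zariski-closed.
\end{thm}

Our second theorem makes this statement uniform in $p$.

\begin{thm}[Main Theorem II]
For every real number $r\geq0$ there are natural numbers $q=q(r)$ and
$d=d(r)$ such that the following hold for all $p$ and all
$V_1,\ldots,V_p$.
\begin{enumerate}
\item A tensor $T\in V_{[p]}$ has asymptotic rank at most $r$ if and
only if each of its contractions to at most $q$ factors does.
\item The tensors in $V_{[p]}$ of asymptotic rank at most $r$ are the
common zeros of polynomials of degree at most $d$.
\end{enumerate}
\end{thm}

To prove it we may assume that all factors are equal. The argument is
the one used for rank in \cite[Section 2]{DK}; see also \cite{AR}.

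\begin{lm}\label{lm:size}
Let $n$ be an integer with $n>r\geq0$. If $\ark T>r$, then $T$ has a
restriction in $(K^n)^{\otimes p}$ of asymptotic rank greater than $r$.
If $\ark T\leq r$, then $T$ has a restriction in $(K^n)^{\otimes p}$ of
the same asymptotic rank.
\end{lm}

\begin{proof}
We replace the factors one at a time. Let $U_i\subseteq V_i$ be the
image of the flattening $V_{[p]\setminus\{i\}}^*\to V_i$. If
$\dim U_i\leq n$, apply a map $V_i\to K^n$ that is injective on $U_i$.
The old and new tensors are restrictions of each other, so their
asymptotic ranks agree. By Lemma~\ref{lm:basic}(3), this is the only
case that occurs when $\ark T\leq r$. If $\dim U_i>n$, apply a map that
sends $U_i$ onto $K^n$. The new tensor has a flattening of rank $n$, so
its asymptotic rank is still greater than $r$.
\end{proof}

\section{Tensors of infinite order}\label{sec:infinite}

We use the following limit of tensor spaces, introduced in \cite{DK}.
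Let $V=K^n$ with $n\geq1$, and fix $e\in V$ and $x\in V^*$ with
$x(e)=1$. Applying $x$ to the last factor defines a map
$V^{\otimes(p+1)}\to V^{\otimes p}$. Let $V^{\otimes\infty}$ be the
inverse limit along these maps. Its elements, the \emph{tensors of
infinite order}, are the compatible sequences
$\omega=(\omega_0,\omega_1,\ldots)$ with $\omega_p\in V^{\otimes p}$. A
subset of $V^{\otimes\infty}$ is \emph{closed} if it is the common zero
set of a collection of polynomials, each in the entries of some
$\omega_p$.

Every $T\in V^{\otimes p}$ determines an element $\widehat T$ of
$V^{\otimes\infty}$, characterised by
\[
\widehat T_{p+j}=T\otimes e^{\otimes j}\qquad(j\geq0).
\]
The group $G_p=S_p\ltimes\GL(V)^p$ acts on the first $p$ factors of
$V^{\otimes s}$ for each $s\geq p$. These actions commute with the maps
of the inverse system. So the union $G_\infty$ of the groups $G_p$ acts
on $V^{\otimes\infty}$.

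\begin{de}
The asymptotic rank of $\omega\in V^{\otimes\infty}$ is
$\ark\omega:=\sup_p\ark\omega_p$.
\end{de}

By Lemma~\ref{lm:basic}, the sequence $\ark\omega_p$ is non-decreasing,
and $\ark\widehat T=\ark T$. A convergent sequence in $\cR$ may come
from tensors of growing order that bear no relation to each other. The
next theorem says that its limit is nevertheless attained by a single
compatible sequence.

\begin{thm}[Main Theorem III]
Suppose that the algebraically closed field $K$ is uncountable. The
finite asymptotic ranks of tensors of infinite order, for all $n$,
form exactly the closure of $\cR$ in $\RR$. This closure is
well-ordered.
\end{thm}

\section{Families with bounded flattenings}\label{sec:families}

Keep $V$, $e$ and $x$ as in the previous section.

\begin{de}
A \emph{closed family} is a sequence $Z=(Z_p)_{p\geq0}$ of
Zariski-closed, $G_p$-stable subsets $Z_p\subseteq V^{\otimes p}$ that
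is preserved by all contractions and by the maps $T\mapsto T\otimes e$.
It is \emph{$k$-bounded} if all flattenings of all its members have rank
at most $k$.
\end{de}

By Lemma~\ref{lm:basic} and Theorem~\ref{thm:closed}, the sets
\[
A^r_p:=\{T\in V^{\otimes p}\mid\ark T\leq r\}
\]
form a $\lfloor r\rfloor$-bounded closed family $A^r$ for every
$r\geq0$. Our second external result is the following.

\begin{thm}[{\cite[Section 5]{DK}}]\label{thm:DK}
Fix a natural number $k$. Let $Y\subseteq V^{\otimes\infty}$ consist of
those $\omega$ for which every flattening of every $\omega_p$ has rank
at most $k$. Then every descending chain of $G_\infty$-stable closed
subsets of $Y$ is eventually constant.
\end{thm}

\begin{prop}\label{prop:chain}
Every descending chain of $k$-bounded closed families is eventually
constant.
\end{prop}

\begin{proof}
To a $k$-bounded closed family $Z$ associate the closed set
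\[
Z_\infty=\{\omega\in V^{\otimes\infty}\mid
\omega_p\in Z_p\text{ for all }p\}\subseteq Y.
\]
Because $Z$ is preserved by contraction, it suffices to impose the
defining condition for all large $p$. It follows that $Z_\infty$ is
$G_\infty$-stable. Moreover, a tensor $T\in V^{\otimes p}$ lies in $Z_p$
if and only if $\widehat T\in Z_\infty$. Hence the map
$Z\mapsto Z_\infty$ is injective. It preserves inclusions, so the claim
follows from Theorem~\ref{thm:DK}.
\end{proof}

We also need to know that a flattening of large rank remains visible
after contraction to few factors. A statement of this kind is proved in
\cite[Section 4]{DK}. Here is a short proof by linear algebra.

\begin{lm}\label{lm:subspace}
Let $W\subseteq V_J$ be a subspace of dimension $m\geq1$. Some
contraction to at most $m-1$ of the factors in $J$ is injective on $W$.
\end{lm}

\begin{proof}
For $j\in J$, let $\xi_j$ be a linear function on $V_j$ with
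indeterminate coefficients, and let $F$ be the field generated over $K$
by all these coefficients. For $I\subseteq J$, let
$N_I\subseteq W\otimes F$ be the kernel of the contraction to $I$ along
the $\xi_j$. It is defined over the subfield $F_I$ generated by the
coefficients of the $\xi_j$ with $j\notin I$. It contains no non-zero
element of $W$, because a non-zero tensor has a non-zero contraction to
$I$. Also, $N_{I'}\subseteq N_I$ whenever $I\subseteq I'$.

Suppose that $N_I\neq0$, so that $I\neq J$. If $N_{I\cup\{j\}}=N_I$ for
all $j\in J\setminus I$, then the reduced echelon basis of $N_I$, with
respect to a basis of $W$, has entries in
\[
\bigcap_{j\in J\setminus I}F_{I\cup\{j\}}=K.
\]
Then $N_I$ contains a non-zero element of $W$, which is impossible. So
adding a suitable element to $I$ lowers the dimension of $N_I$. Since
$\dim N_\emptyset=m-1$, we reach a set $I$ with $|I|\leq m-1$ and
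$N_I=0$. As $K$ is infinite, the $\xi_j$ can be specialised so that the
contraction stays injective.
\end{proof}

\begin{lm}\label{lm:flattening}
If $T$ has a flattening of rank greater than $k$, then so does some
contraction of $T$ to at most $2k$ factors.
\end{lm}

\begin{proof}
Let the flattening be $V_I^*\to V_J$, and apply Lemma~\ref{lm:subspace}
to a $(k+1)$-dimensional subspace of its image. This contracts all but
at most $k$ factors in $J$ and leaves a flattening of rank at least
$k+1$. Now do the same for the transpose of that flattening.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Main Theorem I]
Take $K$ to be an uncountable algebraically closed field of the given
characteristic. Every tensor is defined over a finitely generated field,
and every such field of this characteristic embeds in $K$. By
Lemma~\ref{lm:basic}(4), all elements of $\cR$ are asymptotic ranks of
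tensors over $K$.

Suppose that $r_1>r_2>\cdots$ is a sequence in $\cR$. Put
$k=\lfloor r_1\rfloor$ and $V=K^{k+1}$. By Lemma~\ref{lm:size}, each
$r_i$ is the asymptotic rank of a tensor in some power of $V$. That
tensor belongs to $A^{r_i}$ and not to $A^{r_{i+1}}$. Thus
$A^{r_1}\supsetneq A^{r_2}\supsetneq\cdots$ is a strictly descending
chain of $k$-bounded closed families, contrary to
Proposition~\ref{prop:chain}.
\end{proof}

\begin{proof}[Proof of Main Theorem II]
Put $k=\lfloor r\rfloor$ and $V=K^{k+1}$. For $s\geq2k$, let $Z^{(s)}_p$
be the set of tensors in $V^{\otimes p}$ all of whose contractions to at
most $s$ factors have asymptotic rank at most $r$. We check that
$Z^{(s)}$ is a $k$-bounded closed family.

The set $Z^{(s)}_p$ is an intersection of preimages, under linear maps,
of the closed sets $A^r_j$ with $j\leq s$. It is therefore closed. It is
$G_p$-stable by Lemma~\ref{lm:basic}. The family is preserved by
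contraction, since a contraction of a contraction is a contraction. A
contraction of $T\otimes e$ to at most $s$ factors has the form $cS$ or
$S\otimes e$, where $c\in K$ and $S$ is a contraction of $T$ to at most
$s$ factors. Hence the family is preserved by $T\mapsto T\otimes e$.
Finally, if $T$ has a flattening of rank greater than $k$, then
Lemma~\ref{lm:flattening} gives a contraction to at most $2k\leq s$
factors whose asymptotic rank is at least $k+1>r$. So $Z^{(s)}$ is
$k$-bounded.

By Proposition~\ref{prop:chain}, the chain
$Z^{(2k)}\supseteq Z^{(2k+1)}\supseteq\cdots$ is constant from some
index $q$ on. For $s\geq p$ we have $Z^{(s)}_p=A^r_p$. Taking
$s=\max(p,q)$ gives
\begin{equation}\label{eq:local}
Z^{(q)}_p=A^r_p\qquad\text{for all }p.
\end{equation}

Now let $T\in V_{[p]}$ have arbitrary format. We claim that
$\ark T\leq r$ if and only if
\begin{equation}\label{eq:test}
\Bigl(\bigotimes_{i\in I}\phi_i\otimes\bigotimes_{j\notin I}\xi_j\Bigr)T
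\in A^r_{|I|}
\end{equation}
for all $I\subseteq[p]$ with $|I|\leq q$, all linear maps
$\phi_i:V_i\to V$ and all $\xi_j\in V_j^*$. Necessity follows from
Lemma~\ref{lm:basic}(1). If $\ark T>r$, then Lemma~\ref{lm:size} gives a
restriction of $T$ in $V^{\otimes p}\setminus A^r_p$. By
\eqref{eq:local}, this restriction has a contraction to at most $q$
factors of asymptotic rank greater than $r$. The composite of the
restriction and the contraction violates \eqref{eq:test}. This proves
the claim.

The tensor in \eqref{eq:test} is a restriction of a contraction of $T$
to $I$, so the claim implies (1). For (2), choose finitely many
equations for each of $A^r_0,\ldots,A^r_q$, and let $d$ bound their
degrees. The left-hand side of \eqref{eq:test} is linear in $T$.
Substituting it into these equations gives polynomials of degree at most
$d$ with the required zero set.
\end{proof}

\begin{proof}[Proof of Main Theorem III]
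Every finite value $\ark\omega$ lies in the closure of $\cR$ by
definition. Every element of $\cR$ has the form $\ark\widehat T$, as in
the proof of Main Theorem I. So let $\rho$ lie in the closure of $\cR$
but not in $\cR$. By Main Theorem I, it is the limit of a strictly
increasing sequence $r_1<r_2<\cdots$ in $\cR$. Put
$V=K^{\lfloor\rho\rfloor+1}$ and choose $T_i\in V^{\otimes p_i}$ with
$\ark T_i=r_i$. With $q(\cdot)$ as in Main Theorem II, set
\[
s_j=q(r_1)+\cdots+q(r_j).
\]

Fix $i$. For each $j<i$, Main Theorem II gives a set
$I_{ij}\subseteq[p_i]$ of size at most $q(r_j)$ such that some
contraction of $T_i$ to $I_{ij}$ has asymptotic rank greater than $r_j$.
By Theorem~\ref{thm:closed}, the tuples
$(\xi_1,\ldots,\xi_{p_i})\in(V^*)^{p_i}$ whose entries outside $I_{ij}$
give such a contraction form a non-empty open set. Choose a tuple of
non-zero functions that lies in these open sets for all $j<i$. Choose
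$g_l\in\GL(V)$ with $x\circ g_l=\xi_l$, and replace $T_i$ by
$(g_1\otimes\cdots\otimes g_{p_i})T_i$. All the chosen contractions may
now be taken along $x$. Next permute the factors so that $I_{i1}$ comes
first, then $I_{i2}\setminus I_{i1}$, and so on. After this,
$I_{ij}\subseteq[s_j]$ for all $j<i$. By Lemma~\ref{lm:basic},
\begin{equation}\label{eq:aligned}
\ark\,(\widehat{T_i})_{s_j}>r_j\quad(j<i),
\qquad \ark\widehat{T_i}=r_i<\rho.
\end{equation}

Consider the following conditions on a sequence $(\omega_p)_{p\geq0}$
with $\omega_p\in V^{\otimes p}$: consecutive terms are compatible,
$\omega_p\in A^\rho_p$ for every $p$, and
$\omega_{s_j}\notin A^{r_j}_{s_j}$ for every $j$. These are countably
many constructible conditions, each involving finitely many of countably
many unknowns. By \eqref{eq:aligned}, any finitely many of them are
satisfied by $\widehat{T_i}$ for large $i$. An uncountable algebraically
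closed field is $\aleph_1$-saturated \cite[Section 4.3]{Marker}, so a
countable system of constructible conditions over it has a solution
whenever all its finite subsystems do. A solution of our system is an
element $\omega\in V^{\otimes\infty}$ with $r_j<\ark\omega\leq\rho$ for
all $j$. Thus $\ark\omega=\rho$.

Finally, suppose that $a_1>a_2>\cdots$ lies in the closure of $\cR$.
Each interval $(a_{2i+1},a_{2i-1})$ then contains an element of $\cR$.
These elements form a strictly decreasing sequence, contrary to Main
Theorem I.
\end{proof}

For the algorithm we combine \eqref{eq:test} with the identity test of
Raz and Shpilka \cite{RS}, which we spell out in the form needed.

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Take $K=\overline{\QQ}$, and let $V$ and $q$ be as in the proof of Main
Theorem II. The sets $A^r_0,\ldots,A^r_q$ are closed cones. Fix finitely
many homogeneous equations for each of them. Their coefficients lie in a
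number field $E$. All these data depend only on $r$.

Given a tensor train for $T$, we check \eqref{eq:test} for each of the
$O(p^q)$ sets $I$ and each of the equations $f$ of $A^r_{|I|}$. Regard
the entries of $\phi_i$, or of $\xi_i$ if $i\notin I$, as a block $z_i$
of variables. We must decide whether the polynomial $P(z_1,\ldots,z_p)$
obtained by evaluating $f$ on the left-hand side of \eqref{eq:test} is
zero.

Each entry of that left-hand side is a product
$L_1(z_1)\cdots L_p(z_p)$, where $L_i$ is a $w_{i-1}\times w_i$-matrix
of linear forms in $z_i$. A product of $\delta=\deg f$ such entries is
again a product of $p$ matrices, the $i$-th being a Kronecker product of
$\delta$ matrices in $z_i$. The polynomial $f$ has a bounded number of
terms, and we add them using block matrices. So in polynomial time we
obtain an expression
\[
P=N_1(z_1)\cdots N_p(z_p),
\]
where the matrices have polynomial size and the entries of $N_i$ are
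forms of degree $\delta$ in $z_i$. Since $\delta$ is bounded, each $N_i$
has polynomially many coefficient matrices $N_{i,\alpha}$.

The blocks $z_i$ are disjoint, so $P=0$ if and only if all products
$N_{1,\alpha_1}\cdots N_{p,\alpha_p}$ vanish. Let $B_i$ be the span over
$E$ of the row vectors $N_{1,\alpha_1}\cdots N_{i,\alpha_i}$. Given a
basis of $B_{i-1}$ consisting of such vectors, multiply it by all the
$N_{i,\alpha}$ and select a basis of $B_i$ among the results. Every
vector retained is a product of at most $p$ coefficient matrices, and so
has polynomial bit size. This decides in polynomial time whether
$B_p=0$, that is, whether $P=0$.
\end{proof}

\section{Discreteness?}\label{sec:discrete}

In this section $K$ is uncountable. Main Theorem I leaves open whether
$\cR$ has limit points approached from below. That question can be
expressed through the bounds in Main Theorem II.

\begin{prop}
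For a natural number $k$, the following are equivalent.
\begin{enumerate}
\item The set $\cR\cap[0,k]$ is finite.
\item The numbers $q$ and $d$ in Main Theorem II can be chosen to be the
same for all $r\in[0,k]$.
\end{enumerate}
\end{prop}

\begin{proof}
Under (1) there are only finitely many distinct conditions
$\ark T\leq r$ with $r\in[0,k]$, and we take the largest of the
corresponding bounds.

Assume (2), and put $V=K^{k+1}$. Let $r<r'$ be elements of
$\cR\cap[0,k]$. Some tensor in a power of $V$ has asymptotic rank $r'$.
It has a contraction to at most $q$ factors with asymptotic rank in
$(r,r']$. Appending factors $e$ shows that $A^r_q\subsetneq A^{r'}_q$.
Both sets are defined in degree at most $d$, so the spaces of
polynomials of degree at most $d$ that vanish on them are distinct. Thus
$\cR\cap[0,k]$ indexes a chain of distinct subspaces of a
finite-dimensional vector space, and it is finite.
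\end{proof}

Over a fixed algebraically closed field, our proofs use only
Lemma~\ref{lm:basic}(1)--(3) and Theorem~\ref{thm:closed}. These
properties do not imply discreteness, even if it is known in each fixed
order.

\begin{ex}
Let $\kappa(T)$ be the largest rank of a flattening of $T$. Let $m(T)$
be the number of factors $i$ for which the flattening
$V_{[p]\setminus\{i\}}^*\to V_i$ has rank at least two. Define
\[
\mu(T)=\begin{cases}
3-1/m(T)&\text{if }\kappa(T)=2,\\
\kappa(T)&\text{otherwise.}
\end{cases}
\]
Here $\kappa(T)=2$ implies $m(T)\geq2$. Both $\kappa$ and $m$ have
closed sublevel sets and satisfy Lemma~\ref{lm:basic}(1) and (2). Hence
so does $\mu$, and $\mu\geq\kappa$. In each fixed order the values of
$\mu$ have no limit point, yet $\mu(W_p)=3-1/p$.
\end{ex}

The order needed to approximate asymptotic rank within a given error
\emph{is} uniformly bounded.

\begin{cor}
For all $r,\epsilon>0$ there is a $q$ such that every tensor $T$ with
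$\ark T\leq r$ has a contraction $S$ to at most $q$ factors with
$\ark S\geq\ark T-\epsilon$.
\end{cor}

\begin{proof}
Let $q$ be the largest of the numbers $q(t)$, where $t$ runs through the
multiples of $\epsilon$ in $[0,r]$. The case $T=0$ is trivial. Otherwise
apply Main Theorem II with the largest such $t$ that is smaller than
$\ark T$.
\end{proof}

We do not know whether this corollary holds with $\epsilon=0$. The
following is a test case.

\begin{qu}
Let $B$ be a finite-dimensional commutative unital $K$-algebra, and let
$T_p$ be the tensor of the multiplication map $B^{\otimes(p-1)}\to B$.
Is the non-decreasing sequence $\ark T_p$ eventually constant?
\end{qu}

\end{document}
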